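\documentclass[11pt,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{remark}[theorem]{\bf Remark}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\Aff{\mathrm{Aff}}

\title[Rigidity of the Julia set via Liouville's theorem]{Rigidity of the Julia set for H\'enon--Sibony maps via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vigny's theorem that two H\'enon--Sibony maps of $\C^k$ with equal forward Julia sets have a common iterate. Beyond the basic properties of these maps and of their Green functions, it rests on the maximum principle, linear algebra and Liouville's theorem.
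\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020): 37F80, 32H50, 14R10}

\section{Introduction}

The regular automorphisms of Sibony \cite{Sibony}, also called \emph{H\'enon--Sibony maps}, extend the class of complex H\'enon maps to all dimensions. Let $f$ be a polynomial automorphism of $\C^k$, with $d=d_f:=\deg f\geq 2$ and $\delta=\delta_f:=\deg f^{-1}\geq2$. As birational maps of $\P^k$, $f$ and $f^{-1}$ have indeterminacy sets $I_f^+$ and $I_f^-$, which lie in the hyperplane at infinity. One says that $f$ is a H\'enon--Sibony map when these two sets are disjoint.

The \emph{forward Julia set} $K_f^+$ of such a map consists of the points $z\in\C^k$ for which $(f^n(z))_{n\geq0}$ is bounded. The speed at which orbits escape is measured by the \emph{Green functions}
\[
G_f^+:=\lim_{n\to+\infty}d^{-n}\log^+\|f^n\|,\qquad
G_f^-:=\lim_{n\to+\infty}\delta^{-n}\log^+\|f^{-n}\|.
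\]
By definition, $G_f^+$ vanishes on $K_f^+$, and
\begin{equation}\label{eq_invariance}
G_f^+\circ f=d\,G_f^+,\qquad G_f^-\circ f=\delta^{-1}G_f^-.
\end{equation}

All positive iterates of $f$ have the same forward Julia set, so at best this set determines $f$ up to iteration. For polynomials in one variable, the corresponding problem was treated by Beardon \cite{Beardon}. For H\'enon maps of $\C^2$, it was solved by Lamy \cite{Lamy} using the amalgamated product structure of the group of plane automorphisms. See also Bera, Pal and Verma \cite{BPV}, and \cite{DF,Dujardin} for the analogous question on the equilibrium measure. In arbitrary dimension, the answer is the following recent theorem.

\begin{theorem}[Vigny \cite{Vigny}]\label{tm_main}
Let $f$ be a H\'enon--Sibony map of $\C^k$. Every H\'enon--Sibony map $g$ of $\C^k$ with $K_g^+=K_f^+$ satisfies $f^n=g^m$ for some integers $n,m\geq1$. Moreover, only finitely many of these maps $g$ have degree $d_f$.
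\end{theorem}

To our knowledge, the proof in \cite{Vigny} is so far the only one for $k\geq3$. It reduces the theorem to the finiteness of the group
\[
N:=\{\beta\in\Aff_k\ ;\ f^j\circ\beta\circ f^{-j}\in\Aff_k\ \text{ for all } j\geq0\},
\]
where $\Aff_k$ is the affine group of $\C^k$. This finiteness is the hard part. Vigny derives it from two deep theorems of Dinh and Sibony: the rigidity of the Green current carried by $K_f^+$ \cite{DS_super}, and an equidistribution theorem for intersections of subvarieties \cite{DS_saddle}. He combines them with the construction of a quotient of $f$ in a space of cycles, whose entropy he bounds from above and from below.

The purpose of this article is to give an elementary proof, in which no currents, invariant measures, dynamical degrees or entropy appear. We borrow from \cite{Vigny} the group $N$ and the reduction to its finiteness, and we prove that reduction in full. What is new is the proof that $N$ is finite.

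The article is organized as follows. In Section~\ref{sec2}, we list the standard facts that we use. We then check with the maximum principle that $K_f^+$ determines $G_f^+$, and deduce that $f^n\circ g^{-m}\in N$ as soon as $d_f^n/d_g^m$ is close to $1$.

Section~\ref{sec3} contains the main idea. If $N$ were infinite, conjugation by $f$ would have an eigenvector in its Lie algebra. This gives a nontrivial affine flow $(\phi_t)_{t\in\C}$ with $f^n\circ\phi_t=\phi_{\lambda^nt}\circ f^n$. We show that the coefficients of $\phi_{\lambda^nt}$ grow at most exponentially with $|n|$, which is too slow to affect the Green functions. The orbits of the flow are therefore bounded, contradicting Liouville's theorem.

In Section~\ref{sec4}, we conclude by the pigeonhole principle. Section~\ref{sec5} recalls an example showing that $N$ can be infinite in positive characteristic.

\section{Preliminaries on Green functions}\label{sec2}

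The only dynamical results that we quote are the following basic properties, due to Sibony. See \cite[Chapter~2]{Sibony}, or \cite[Section~8]{DS_rigidity} and in particular Theorem~8.4 there.

\begin{proposition}\label{prop_basic}
Let $f$ be a H\'enon--Sibony map of $\C^k$.
\begin{enumerate}
\item For some integer $1\leq s\leq k-1$, one has $\dim I_f^+=k-s-1$, $\dim I_f^-=s-1$ and $d^s=\delta^{k-s}$.
\item The closure of $K_f^+$ in $\P^k$ is $K_f^+\cup I_f^+$. On $\C^k\setminus K_f^+$, the iterates $f^n$ tend locally uniformly to the set $I_f^-$ as $n\to+\infty$.
\item The limits defining $G_f^\pm$ are locally uniform, so $G_f^\pm$ is continuous and plurisubharmonic (psh). The function $G_f^\pm(z)-\log^+\|z\|$ is bounded from above on $\C^k$, and is bounded outside any neighborhood of $I_f^\pm$ in $\P^k$.
\end{enumerate}
\end{proposition}

As $I_f^+$ and $I_f^-$ are disjoint, the last item gives
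\begin{equation}\label{eq_max}
\max\bigl(G_f^+(z),G_f^-(z)\bigr)=\log^+\|z\|+O(1)\quad\text{on }\C^k.
\end{equation}

The next lemma is the classical extremal property of the Green function (see \cite{BS,Sibony}). We include a direct proof. It replaces the appeal in \cite{Vigny} to \cite{DS_super} and to uniqueness for the Monge--Amp\`ere equation.

\begin{lemma}\label{lemma_extremal}
Let $f$ be a H\'enon--Sibony map and $u$ a continuous psh function on $\C^k$ with $u(z)\leq\log^+\|z\|+O(1)$. If $u\leq0$ on $K_f^+$, then $u\leq G_f^+$. In particular, if $g$ is a H\'enon--Sibony map with $K_g^+=K_f^+$, then $G_g^+=G_f^+$.
\end{lemma}

\begin{proof}
Suppose that $u(z_0)>G_f^+(z_0)$ at some point $z_0$. Choose $c>1$ and $\varepsilon>0$ with $u(z_0)-cG_f^+(z_0)>\varepsilon$. Let $P$ be a generic affine subspace of dimension $s$ through $z_0$, and let $\pi:\C^k\to\C^s$ be a generic linear map. By Proposition~\ref{prop_basic}(1), the closure of $P$ in $\P^k$ misses $I_f^+$, and the closure of $\ker\pi$ misses $I_f^-$.

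The first condition implies that $u-cG_f^+\to-\infty$ at infinity in $P$. Hence
\[
\Omega:=\{z\in P\ ;\ u(z)-cG_f^+(z)>\varepsilon\}
\]
is a bounded open neighborhood of $z_0$ in $P$. Its closure is disjoint from $K_f^+$, and $u-cG_f^+=\varepsilon$ on its boundary $\partial\Omega$ in $P$.

The second condition implies that $\log\|\pi(w)\|=\log^+\|w\|+O(1)$ for $w\in\C^k$ near $I_f^-$. So, by Proposition~\ref{prop_basic}(2) and (3), the map $F_n:=\pi\circ f^n$ has no zero on $\overline\Omega$ for $n$ large, and $v_n:=d^{-n}\log\|F_n\|$ converges to $G_f^+$ uniformly on $\overline\Omega$.

The set $\{z\in P\ ;\ F_n(z)\in\C\,F_n(z_0)\}$ is defined by $s-1$ polynomial equations in $P\simeq\C^s$, so it contains an affine algebraic curve $C_n$ through $z_0$. Along $C_n$, the map $F_n$ is a holomorphic function times a fixed vector, so $v_n$ is harmonic on $C_n\cap\Omega$. The maximum principle for the subharmonic function $u-cv_n$, applied on the normalization of $C_n\cap\Omega$, yields
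\[
u(z_0)-cv_n(z_0)\leq\max_{\partial\Omega}\,(u-cv_n).
\]
Letting $n\to\infty$, we get $u(z_0)-cG_f^+(z_0)\leq\varepsilon$, a contradiction.

For the last assertion, take $u=G_g^+$, and then exchange $f$ and $g$.
\end{proof}

We now produce elements of $N$. The degree estimate below is that of \cite[Lemmas~2.2 and~4.1]{Vigny}, and it has predecessors in \cite{Lamy,BPV}.

\begin{lemma}\label{lemma_degrees}
Let $f$ and $g$ be H\'enon--Sibony maps of $\C^k$ with $K_f^+=K_g^+$, and put $\kappa:=s/(k-s)$. Let $n,m\geq1$ be such that $r:=d_f^n/d_g^m$ satisfies $\max(r,r^{-\kappa})<2$. Then $f^n\circ g^{-m}\in N$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop_basic}(2), we have $I_f^+=I_g^+$. The integer $s$ is thus the same for both maps, so $\delta_f=d_f^{\kappa}$ and $\delta_g=d_g^{\kappa}$. By Lemma~\ref{lemma_extremal}, we also have $G_f^+=G_g^+$.

Fix $j\geq0$ and set $h:=f^{j+n}\circ g^{-m}\circ f^{-j}$. Applying \eqref{eq_invariance} to $f$ and to $g$ gives
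\[
G_f^+(h(z))=r\,G_f^+(z)\leq r\log^+\|z\|+O(1).
\]
Since $g^{-m}\circ f^{-j}$ has degree at most $\delta_g^m\delta_f^j$, and $\delta_g^m/\delta_f^n=r^{-\kappa}$, we also get
\[
G_f^-(h(z))=\delta_f^{-j-n}\,G_f^-\bigl(g^{-m}\circ f^{-j}(z)\bigr)\leq r^{-\kappa}\log^+\|z\|+O(1).
\]
By \eqref{eq_max}, it follows that $\deg h\leq\max(r,r^{-\kappa})<2$. So $h$ is affine for every $j\geq0$, which is the assertion.
\end{proof}

\section{Affine flows normalized by a H\'enon--Sibony map}\label{sec3}

Throughout this section, $f$ is a H\'enon--Sibony map of $\C^k$. The Lie algebra of $\Aff_k$ consists of the affine vector fields $X(z)=Az+b$, with $A$ a $k\times k$ matrix and $b\in\C^k$. The one-parameter group $\phi_t=\exp(tX)$ is the flow of $X$:
\begin{equation}\label{eq_flow}
\phi_t(z)=z+\sum_{j\geq1}\frac{t^j}{j!}\,A^{j-1}(Az+b),\qquad t\in\C.
\end{equation}
Its linear part is $e^{tA}$.

\begin{proposition}\label{prop_flow}
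Let $X$ be an affine vector field whose flow satisfies, for some $\lambda\in\C^*$,
\begin{equation}\label{eq_normalized}
f\circ\phi_t=\phi_{\lambda t}\circ f\qquad\text{for all }t\in\C.
\end{equation}
Then $X=0$.
\end{proposition}

We begin with a step of linear algebra.

\begin{lemma}\label{lemma_dichotomy}
If \eqref{eq_normalized} holds, then $|\lambda|=1$ or $A$ is nilpotent.
\end{lemma}

\begin{proof}
The matrices $A^k$ and $A^{k+1}$ have the same image, so there is $p\in\C^k$ with $A^k(Ap+b)=0$. By \eqref{eq_flow}, $\phi_t(p)$ is polynomial in $t$. Differentiating \eqref{eq_normalized} with respect to $z$ at $p$, we obtain
\[
Df(\phi_t(p))\,e^{tA}=e^{\lambda tA}\,Df(p).
\]
Since $f$ is a polynomial automorphism, the matrix $Df(\phi_t(p))$ and its inverse are polynomial in $t$. Therefore
\[
\log\|e^{\lambda tA}\|=\log\|e^{tA}\|+O(\log|t|)\qquad\text{as }|t|\to\infty,\ t\in\C.
\]
The Jordan form shows that $\limsup_{|t|\to\infty}|t|^{-1}\log\|e^{tA}\|$ is the spectral radius $\rho$ of $A$. Hence $|\lambda|\rho=\rho$, so $|\lambda|=1$ or $\rho=0$.
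\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_flow}]
Fix $t\in\C$ and consider the affine maps $\phi_{\lambda^nt}$, $n\in\Z$. If $|\lambda|=1$, their coefficients are bounded. If $A$ is nilpotent, their coefficients are fixed polynomials evaluated at $\lambda^nt$, by \eqref{eq_flow}. So, by Lemma~\ref{lemma_dichotomy}, these coefficients grow at most exponentially with $|n|$.

By \eqref{eq_normalized}, we have $f^n\circ\phi_t=\phi_{\lambda^nt}\circ f^n$ for all $n\in\Z$. Thus there is a constant $C_t$ such that
\[
\log^+\|f^n(\phi_t(z))\|\leq\log^+\|f^n(z)\|+C_t(1+|n|)\qquad(z\in\C^k,\ n\in\Z).
\]
Divide by $d^n$ and let $n\to+\infty$; then divide by $\delta^{|n|}$ and let $n\to-\infty$. The error term disappears in both limits, and we find
\[
G_f^+(\phi_t(z))\leq G_f^+(z),\qquad G_f^-(\phi_t(z))\leq G_f^-(z).
\]
This holds for every $t\in\C$. By \eqref{eq_max}, the entire map $t\mapsto\phi_t(z)$ is therefore bounded, and by Liouville's theorem it is constant. Its derivative at $t=0$ is $X(z)$, so $X(z)=0$ for every $z$.
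\end{proof}

\begin{corollary}\label{cor_finite}
The group $N$ is finite.
\end{corollary}

\begin{proof}
As $N=\bigcap_{j\geq0}f^{-j}\circ\Aff_k\circ f^{j}$, it is indeed a group. The coefficients of $f^j\circ\beta\circ f^{-j}$ are polynomials in those of $\beta$, and $N$ is defined in $\Aff_k$ by the vanishing of the coefficients of all monomials of degree at least $2$. So $N$ is a complex algebraic group. In particular, it is a complex Lie group with finitely many components. The map $L:\beta\mapsto f\circ\beta\circ f^{-1}$ is an injective holomorphic homomorphism from $N$ to itself.

Suppose that $N$ is infinite. Its Lie algebra is then a nonzero finite-dimensional complex vector space. So the differential of $L$ at the identity has an eigenvector $X\neq0$, say with eigenvalue $\lambda$. For $\phi_t=\exp(tX)$, we get $L(\phi_t)=\phi_{\lambda t}$, which is \eqref{eq_normalized}. Moreover $\lambda\neq0$, because $L$ is injective. This contradicts Proposition~\ref{prop_flow}.
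\end{proof}

\section{Proof of Theorem~\ref{tm_main}}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{tm_main}]
Let $g$ be a H\'enon--Sibony map with $K_g^+=K_f^+$. There are strictly increasing sequences of positive integers $(n_i)$ and $(m_i)$ with $d_f^{n_i}/d_g^{m_i}\to1$. This is clear if $\log d_f/\log d_g$ is rational, and follows from Dirichlet's approximation theorem otherwise.

By Lemma~\ref{lemma_degrees}, $f^{n_i}\circ g^{-m_i}$ lies in $N$ for all large $i$. Since $N$ is finite by Corollary~\ref{cor_finite}, there are $i<j$ with $f^{n_i}\circ g^{-m_i}=f^{n_j}\circ g^{-m_j}$. This means that
\[
f^{\,n_j-n_i}=g^{\,m_j-m_i},
\]
and both exponents are positive.

If $d_g=d_f$, then Lemma~\ref{lemma_degrees} applies with $n=m=1$ and gives $f\circ g^{-1}\in N$. As $N$ depends only on $f$, there are at most $\#N$ such maps $g$.
\end{proof}

\begin{remark}\normalfont
The same argument shows that $K_f^+$ has only finitely many affine symmetries. Indeed, let $\alpha\in\Aff_k$ satisfy $\alpha(K_f^+)=K_f^+$. Lemma~\ref{lemma_extremal}, applied to $G_f^+\circ\alpha^{\pm1}$, gives $G_f^+\circ\alpha=G_f^+$. The estimates of Lemma~\ref{lemma_degrees} then hold for $h=f^j\circ\alpha\circ f^{-j}$ with $r=1$, so $\alpha\in N$. In particular, we recover the finiteness assertion of \cite[Lemma~3.1]{Vigny}, which is the step of that paper that uses \cite{DS_saddle}.
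\end{remark}

\section{An example in positive characteristic}\label{sec5}

At the end of \cite[Section~4]{Vigny}, it is pointed out that the finiteness of $N$ makes sense over any field. Our proof uses characteristic zero when it exponentiates a vector field, and a known example shows that some restriction on the field is necessary. Over an infinite field of characteristic $p>0$, consider the H\'enon map
\[
f(x,y)=(y,\,y^p-x),\qquad f^{-1}(x,y)=(x^p-y,\,x).
\]
The indeterminacy points of $f$ and $f^{-1}$ are the points at infinity of the two coordinate axes, so they are distinct. Since $f$ is additive, it conjugates the translation by $v$ to the translation by $f(v)$. Hence $N$ contains all translations and is infinite. Maps of this kind are called $p$-automorphisms in the literature on the Cremona group; see \cite{CGL}.

\end{document}
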